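\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\ba}{\mathbf a}

\begin{document}
\title{\bf On the Berhanu--Xiao regularity theorem for transversal CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reflection principle of Berhanu and Xiao for
transversal CR mappings between Levi-nondegenerate CR manifolds of hypersurface
type. The smooth case uses no extension of the mapping and no implicit function
theorem.
\end{abstract}

\section{Introduction}

This article concerns a transversal CR mapping $F$ from an abstract CR manifold
$M$ of hypersurface type and CR dimension $n$ into a real hypersurface
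$M'\subset\C^{N+1}$, both Levi nondegenerate. Berhanu and Xiao \cite{BX2} proved
that if $F$ is of class $C^{N-n+1}$ and the Levi form of $M'$ has at most $n$
eigenvalues of each sign, then $F$ is smooth on a dense open set. We give a
simpler proof under the same hypotheses, and recover the real analytic version
as well.

The theorem descends from the reflection principle of Lewy \cite{Le} and Pinchuk
\cite{Pi}, which Forstneri\v c \cite{Fo} and Huang \cite{Hu} carried to arbitrary
codimension. The proof in \cite{BX2} builds on \cite{BX1} and \cite{La1}. After a
series of normalizations, it locates the wave front set of a CR function by the
FBI transform, constructs almost analytic extensions, solves a system of
reflection identities by Lamel's almost holomorphic implicit function theorem,
and applies a smooth edge-of-the-wedge theorem. The later and more general
results of Lamel and Mir \cite{LM1}, \cite{LM2} also rest on almost analytic
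extension. For further developments see \cite{KLX} and \cite{GL}.

Here we differentiate the reflection identities once instead of solving them.
They have the form $W\,g(F)=0$, where $g$ is smooth, $W\,g_Z(F)$ is invertible,
and the matrix $W$ is built from conjugates of CR functions and their
derivatives. For a CR vector field $L$, it follows that
\[
\ov LF=-\bigl(W\,g_Z(F)\bigr)^{-1}(\ov LW)\,g(F).
\]
Applying $\ov L$ to $W$ costs no derivative. Hence $F$ lies in an algebra of
continuous functions that $\ov L$ maps into itself, and all the derivatives
$\ov L^{\,k}F$ are continuous. The classical half-derivative estimate shows that
a CR function with this property is smooth. We prove that estimate too, so the
smooth case quotes only the basic pseudodifferential calculus.

Several ingredients are not new. The reflection identities (Lemmas
\ref{definite}--\ref{identities}) are those of \cite{BX1} and \cite{BX2}, derived
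here without normal forms, and the spaces $K_k$ are the annihilators of Lamel's
spaces $E_k$ \cite{La1}. Differentiating such identities along $\ov L$ is a step
in the method of complete systems (\cite{Ha}, \cite{E}, \cite{EL}), where the
mapping is assumed smooth, or at least more regular than here. Lemmas
\ref{friedrichs} and \ref{half} are due to Friedrichs \cite{Fr} and H\"ormander
\cite{H1}, and the principle that complex tangential derivatives control all
derivatives is familiar from \cite{FS}. What we add is the invariant algebra of
Theorem \ref{algebra} and its combination with Theorem \ref{criterion}.

Section 2 contains the statements and the smoothness criterion for CR functions.
The two regularity theorems are proved in Section 3.

\section{Main result and preliminaries}

Denote the CR bundles of $M$ and $M'$ by $\mathcal V$ and $\mathcal V'$. A CR
vector field is a smooth section of $\mathcal V$, and a function or a
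$\C^{N+1}$-valued mapping is CR if every CR vector field annihilates it. A
nonzero real covector $\sigma$ is characteristic if it annihilates $\mathcal V$.
The Levi form at such a $\sigma$ is the Hermitian form
$i\langle\sigma,[L,\ov{L'}]\rangle$ on $\mathcal V$. A CR mapping $F:M\to M'$ is
CR transversal if
$dF(\C T_pM)\not\subset\mathcal V'_{F(p)}+\ov{\mathcal V'_{F(p)}}$ for all
$p\in M$.

\begin{theorem}[\cite{BX2}]\label{main}
Let $1\le n<N\le 2n$. Suppose that $M$ is a smooth Levi-nondegenerate abstract CR
manifold of hypersurface type and CR dimension $n$, and that $M'\subset\C^{N+1}$
is a smooth Levi-nondegenerate real hypersurface of signature $(l,N-l)$, with
$0<l\le n$ and $N-l\le n$. Then every CR transversal CR mapping $F:M\to M'$ of
class $C^{N-n+1}$ is $C^\infty$ on a dense open subset of $M$.
\end{theorem}

\begin{theorem}[\cite{BX2}]\label{analytic}
If, in addition, $M\subset\C^{n+1}$ and $M'$ are real analytic hypersurfaces,
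then $F$ is real analytic on a dense open subset of $M$.
\end{theorem}

We need two classical facts about a smooth complex vector field
$P=\sum b_j\partial_j$ on an open set $U\subset\R^d$. Derivatives are taken in
the sense of distributions, $\|\cdot\|$ is the $L^2$ norm, and
$u_\epsilon=u*\eta_\epsilon$ is a standard mollification.

\begin{lemma}\label{friedrichs}
{\rm (a)} If $u,Pu\in L^2$ and $u$ has compact support in $U$, then
$\|Pu_\epsilon\|$ stays bounded as $\epsilon\to0$.

{\rm (b)} The product and quotient rules for $P$ hold for continuous functions
$u$ such that $Pu$ is continuous.
\end{lemma}

\begin{proof}
On compact subsets of $U$, and for small $\epsilon$,
\[
Pu_\epsilon(x)-(Pu)_\epsilon(x)=\int u(y)\sum_j\partial_{y_j}
\bigl[(b_j(y)-b_j(x))\,\eta_\epsilon(x-y)\bigr]\,dy .
\]
The kernel is $O(\epsilon^{-d})$ and is supported in $|x-y|\le\epsilon$, so
Young's inequality gives (a). Its integral in $y$ is zero, so $u(y)$ may be
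replaced by $u(y)-u(x)$. Thus, if $u$ and $Pu$ are continuous, $u_\epsilon\to u$
and $Pu_\epsilon\to Pu$ locally uniformly. Now (b) follows by passing to the
limit in the rules for smooth functions.
\end{proof}

Pseudodifferential operators will be classical, with kernels compactly supported
in $U\times U$. For $\sigma\in T^*U\setminus0$, write $u\in H^s(\sigma)$ if
$Eu\in L^2$ for some $E$ of order $s$ that is elliptic at $\sigma$. The same then
holds for every $E$ of order $s$ microsupported close enough to $\sigma$. If
$u\in H^s(\sigma)$ for all $\sigma$, then $u\in H^s_{\rm loc}(U)$. If $Pu=0$ and
$\langle\sigma,P\rangle\ne0$, then $u\in H^s(\sigma)$ for all $s$, by ellipticity.
These facts and the symbol calculus are in \cite[Section 18.1]{H2}. Set
\[
\ell_P(\sigma)=i\langle\sigma,[P,\ov P]\rangle .
\]
This number is real, and $\ell_{\ov P}=-\ell_P$.

\begin{lemma}\label{half}
If $\ell_P(\sigma)>0$ and $u,Pu\in H^s(\sigma)$, then $u\in H^{s+1/2}(\sigma)$.
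\end{lemma}

\begin{proof}
Since $P^*+\ov P$ is multiplication by a function, $[P^*,P]$ is a first order
operator with principal symbol $\ell_P$. Choose $B$ of order $1/2$ with principal
symbol $\sqrt{\ell_P}$ in a conic neighborhood of $\sigma$. Choose $A$ of order
$0$, elliptic at $\sigma$ and microsupported in that neighborhood. Then
$Q=([P^*,P]-B^*B)A$ and $[P,A]$ have order $0$, so for $f\in C_0^\infty(U)$,
\[
\|BAf\|^2=\|PAf\|^2-\|P^*Af\|^2-(Qf,Af)\le C\bigl(\|Pf\|^2+\|f\|^2\bigr).
\]
Take $E$ of order $s$, elliptic at $\sigma$, with microsupport so small that
$v=Eu$ and $Pv=EPu+[P,E]u$ lie in $L^2$. Apply the inequality to $f=v_\epsilon$
and let $\epsilon\to0$. By Lemma \ref{friedrichs}(a), $BAEu\in L^2$. The operator
$BAE$ has order $s+1/2$ and is elliptic at $\sigma$.
\end{proof}

The smoothness criterion follows. Its first case is well known.

\begin{theorem}\label{criterion}
Let $M$ be as in Theorem \ref{main}. A continuous CR function $u$ on a coordinate
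patch $U\subset M$ is smooth in each of the following cases:

{\rm (a)} the Levi form is indefinite at every point of $U$;

{\rm (b)} $\ov L^{\,k}u$ is continuous for every CR vector field $L$ on $U$ and
every $k\ge1$.
\end{theorem}

\begin{proof}
Fix $\sigma\in T^*U\setminus0$. We must show that $u\in H^s(\sigma)$ for all $s$.
If $\sigma$ is not characteristic, this holds by ellipticity. Otherwise there is
a CR vector field $L$ with $\ell_L(\sigma)\neq0$, and in case (a) we choose it
with $\ell_L(\sigma)>0$. Let $P$ be whichever of $L$ and $\ov L$ satisfies
$\ell_P(\sigma)>0$. The functions $u,Pu,P^2u,\dots$ are all continuous, hence in
$H^0(\sigma)$. By Lemma \ref{half}, if they all lie in $H^s(\sigma)$, then they
all lie in $H^{s+1/2}(\sigma)$. Induction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $m=N-n+1\ge2$. It suffices to show that every nonempty open set $U\subset M$
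has a nonempty open subset on which $F$ is smooth, so we may shrink $U$ freely.
We take $U$ to be a connected coordinate patch with a basis $L_1,\dots,L_n$ of CR
vector fields. We also assume that $F(U)$ lies in an open set $U'\subset\C^{N+1}$
on which $M'$ has a real defining function $\rho$. By Theorem
\ref{criterion}(a), we may assume that the Levi form of $M$ is definite on $U$.

Let $Z$ denote the coordinates of $\C^{N+1}$. At each point of $U$ define a row
vector and a Hermitian form on $\C^{N+1}$ by
\[
\ba=\rho_Z(F),\qquad
h(X,Y)=\sum_{\lambda,\nu}\rho_{Z_\lambda\ov Z_\nu}(F)\,X_\lambda\ov{Y_\nu}.
\]
Since $L_jF=0$, the chain rule gives
\begin{equation}\label{La}
(L_j\ba)X=h(X,\ov L_jF).
\end{equation}
For a word $\alpha=(j_1,\dots,j_k)$ write $L^\alpha=L_{j_1}\cdots L_{j_k}$ and
$|\alpha|=k$. At each point of $U$ set
\[
K_k=\{X\in\C^{N+1}:(L^\alpha\ba)X=0\text{ whenever }|\alpha|\le k\},
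\qquad 0\le k\le m.
\]
Thus $K_0$ is the complex tangent space of $M'$, and $h|_{K_0}$ is its Levi form.

\begin{lemma}\label{definite}
At each point of $U$, $\dim K_1=m-1$ and $h$ is definite on $K_1$.
\end{lemma}

\begin{proof}
Applying $\ov L_j$ to $\rho(F)=0$ gives $\ba\,\ov L_jF=0$. Hence the span $S$ of
$\ov L_1F,\dots,\ov L_nF$ lies in $K_0$, and by \eqref{La}, $K_1$ is its
$h$-orthogonal complement in $K_0$.

The form $\theta=F^*\partial\rho=\ba\,dF$ annihilates
$\mathcal V+\ov{\mathcal V}$, and transversality says that $\theta\ne0$. So
$\theta$ is a nonzero multiple of a characteristic covector. Applying $L_k$ to
$\ba\,\ov L_jF=0$, we find
\[
h(\ov L_jF,\ov L_kF)=-\ba\,L_k\ov L_jF=\theta([\ov L_j,L_k]).
\]
This Hermitian matrix is a nonzero multiple of a Levi matrix of $M$, and so it is
definite. Therefore $\dim S=n$, $h$ is definite on $S$, and $K_0=S\oplus K_1$.
The form $h|_{K_0}$ is nondegenerate and has at most $n$ eigenvalues of each
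sign. By Sylvester's law of inertia, it is definite of the opposite sign on
$K_1$.
\end{proof}

\begin{lemma}\label{frame}
After shrinking $U$, there are $k\in\{1,\dots,m\}$, $r\ge0$, and CR mappings
$V_1,\dots,V_r:U\to\C^{N+1}$ of class $C^1$ that form a basis of $K_k$ at each
point.
\end{lemma}

\begin{proof}
The dimensions of $K_1\supset\dots\supset K_m$ are upper semicontinuous, so after
shrinking $U$ they are constant. If $K_m=0$, take $k=m$ and $r=0$. Otherwise,
since $\dim K_1=m-1$, we have $K_k=K_{k+1}$ for some $k$ with $1\le k<m$.

The linear equations defining $K_k$ have constant rank and $C^1$ coefficients.
After shrinking $U$ and reordering the coordinates $Z$, Cramer's rule gives a
$C^1$ basis $V_1,\dots,V_r$ of $K_k$ whose first $r$ components form the identity
matrix. For $|\alpha|\le k$, differentiating $(L^\alpha\ba)V_\mu=0$ gives
\[
(L^\alpha\ba)\,L_jV_\mu=-(L_jL^\alpha\ba)V_\mu=0,
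\]
because $V_\mu\in K_{k+1}$. Thus $L_jV_\mu$ lies in $K_k$. Its first $r$
components vanish, and hence $L_jV_\mu=0$.
\end{proof}

Let $\mathcal A\subset C^0(U)$ be the algebra generated by $C^\infty(U)$ and the
components of
\[
\partial^\gamma\ov F\quad(|\gamma|\le m),\qquad \ov{V_\mu}\quad(1\le\mu\le r),
\]
where $\partial^\gamma$ refers to the coordinates of $U$. Let $g$ be the column
vector of the smooth functions $\partial_{\ov Z}^\beta\rho$, $|\beta|\le m$, and
let $g_Z$ be the matrix of their first derivatives in $Z$.

\begin{lemma}\label{identities}
After shrinking $U$, there is a matrix $W$ with $N+1$ rows and entries in
$\mathcal A$ such that, at every point of $U$,
\begin{equation}\label{reflection}
W\,g(F)=0,\qquad \Delta:=\det\bigl(W\,g_Z(F)\bigr)\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in C^\infty(U')$ we have $L_j(\phi(F))=\phi_{\ov Z}(F)\,L_j\ov F$.
Iterating, we obtain
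\[
L^\alpha(\phi(F))=\sum_{|\beta|\le m}w_{\alpha\beta}\,
(\partial_{\ov Z}^\beta\phi)(F),\qquad|\alpha|\le k.
\]
Here the $w_{\alpha\beta}$ do not depend on $\phi$. They are polynomials in the
components of $L^{\alpha'}\ov F$, $|\alpha'|\le k$, and so belong to
$\mathcal A$. Taking $\phi=\rho$ and then $\phi=\rho_{Z_\lambda}$, we see that the
row $w_\alpha=(w_{\alpha\beta})_\beta$ satisfies
\[
w_\alpha\,g(F)=0,\qquad w_\alpha\,g_Z(F)=L^\alpha\ba .
\]
Next let $v_\mu$ be the row that has the $\nu$th component of $\ov{V_\mu}$ in the
position of $\rho_{\ov Z_\nu}$, for each $\nu$, and zeros elsewhere. Then
\[
v_\mu\,g(F)=\ov{\ba V_\mu}=0,\qquad v_\mu\,g_Z(F)=h(\,\cdot\,,V_\mu).
\]
A vector annihilated by all the rows $L^\alpha\ba$ and $h(\,\cdot\,,V_\mu)$ lies
in $K_k$ and is $h$-orthogonal to $K_k$. Since $K_k\subset K_1$, it is zero by
Lemma \ref{definite}. So some $N+1$ of these rows are independent at a given
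point, and hence near it. The corresponding $w_\alpha$ and $v_\mu$ form $W$.
\end{proof}

We come to the main step.

\begin{theorem}\label{algebra}
Let $\mathcal B\subset C^0(U)$ be the algebra generated by $\mathcal A$, by
$1/\Delta$, and by the functions $\phi(F)$ with $\phi\in C^\infty(U')$. Then
$\ov L\mathcal B\subset\mathcal B$ for every CR vector field $L$ on $U$.
\end{theorem}

\begin{proof}
By Lemma \ref{friedrichs}(b), it is enough to check generators. We have
$\ov L\,\ov{V_\mu}=0$ and $\ov L\,\ov F=0$, and so, as distributions,
\[
\ov L\,\partial^\gamma\ov F=[\ov L,\partial^\gamma]\,\ov F .
\]
The commutator is a differential operator of order at most $|\gamma|$ with smooth
coefficients. Hence $\ov L\mathcal A\subset\mathcal A$.

Since $F$ is $C^1$ and $\ov L\,\ov F=0$, we also have
\begin{equation}\label{chain}
\ov L(\phi(F))=\phi_Z(F)\,\ov LF .
\end{equation}
Apply $\ov L$ to $W\,g(F)=0$, using Lemma \ref{friedrichs}(b) and \eqref{chain}.
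This gives
\[
\ov LF=-\bigl(W\,g_Z(F)\bigr)^{-1}(\ov LW)\,g(F).
\]
By Cramer's rule the components of $\ov LF$ lie in $\mathcal B$. Then
$\ov L(\phi(F))\in\mathcal B$ for every $\phi$, by \eqref{chain}. Finally,
$\Delta$ is a polynomial in elements of $\mathcal A$ and functions $\phi(F)$.
Therefore $\ov L\Delta\in\mathcal B$, and
$\ov L(1/\Delta)=-\Delta^{-2}\,\ov L\Delta\in\mathcal B$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main}:}
Each component $F_\lambda$ belongs to $\mathcal B$. By Theorem \ref{algebra},
$\ov L^{\,j}F_\lambda\in\mathcal B\subset C^0(U)$ for every CR vector field $L$
and every $j$. By Theorem \ref{criterion}(b), $F$ is smooth on $U$. \qed

\begin{remark}
The same argument proves \cite[Theorem 2.5]{BX1}. In that result $M$ has any CR
codimension and a nonzero Levi form at each characteristic covector, $M'$ is
strongly pseudoconvex, and $F\in C^{N-n+1}$ has differential injective on
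$\mathcal V$. The conclusion of Lemma \ref{definite} is then immediate from
\eqref{La}, and the proof of Theorem \ref{criterion}(b) applies unchanged.
\end{remark}

\noindent{\bf Proof of Theorem \ref{analytic}:}
Given \eqref{reflection}, this is the usual reflection argument (\cite{Le},
\cite{Pi}, \cite{La2}). It uses two classical theorems.
\begin{itemize}
\item \emph{Lewy's extension theorem} (\cite{Bo}; see \cite[Theorem 7.5.1]{BER}
for the boundary regularity). If the Levi form of a smooth hypersurface is
definite at $p$, then all germs of smooth CR functions at $p$ extend
holomorphically to the same side, smoothly up to the hypersurface. If it is
indefinite, they extend to full neighborhoods of $p$.
\item \emph{The edge-of-the-wedge theorem} \cite{Ru}. Let $\Gamma\subset\R^d$ be a
nonempty open convex cone. If a function on $\R^d$ extends continuously near $0$
to holomorphic functions on both $\R^d+i\Gamma$ and $\R^d-i\Gamma$, then it is
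real analytic near $0$.
\end{itemize}
By the first theorem we may again assume that the Levi form of $M$ is definite on
$U$. Carry out the construction above with real analytic coordinates, $L_j$ and
$\rho$. On the resulting set $U$ the mapping $F$ is smooth, and hence so are the
$V_\mu$.

Fix $p\in U$, and let $\chi$ be a real analytic parametrization of $M$ with
$\chi(0)=p$, extended holomorphically near $0\in\C^{2n+1}$. Since
$iT_pM\ne T_pM$, there is an open convex cone $\Gamma$ such that, near $0$, $\chi$
maps $\R^{2n+1}+i\Gamma$ into the side of $M$ given by Lewy's theorem. Thus $F$,
the $V_\mu$ and all their derivatives extend holomorphically to this wedge,
continuously up to the edge. Their conjugates extend in the same way to the
opposite wedge. So do the entries of $W$, which are polynomials in these
conjugates with real analytic coefficients.

Write $g=g(Z,\ov Z)$ as a convergent power series at $F(p)$. By
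\eqref{reflection} and the holomorphic implicit function theorem, the equation
$\omega\,g(Z,\zeta)=0$ has a unique solution $Z=\psi(\zeta,\omega)$ near
$(Z,\zeta,\omega)=(F(p),\ov{F(p)},W(p))$, with $\psi$ holomorphic. Hence
$F=\psi(\ov F,W)$ near $p$, and $F$ extends to the opposite wedge as well. By the
edge-of-the-wedge theorem, $F$ is real analytic near $p$. \qed

\end{document}
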